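# A short proof by convexity of Penner's theorem on bordered surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penner proved that the quasi-filling part of the arc complex of a bordered surface is proper homotopy equivalent to the moduli space modulo homothety of the boundary lengths, compatibly with the circle actions. We give a short proof that produces an equivariant homeomorphism. To a system of arcs $e$ with weights $w_e$ we assign the hyperbolic surface that minimizes
$$\text{total boundary length}+\sum_e w_e\log\cosh(\text{length of }e).$$
The proof rests on one convexity lemma, which is read off from the cosine law for right-angled hexagons.

## 1. Introduction

Let $F$ be a connected oriented surface of genus $g$ with $r\ge1$ labelled boundary circles $\partial_i$ and $s\ge0$ labelled punctures. Assume $2g-2+r+s>0$. These are exactly the bordered surfaces of [P2] other than the annulus. Let $PMC$ be the pure mapping class group. Hyperbolic metrics have geodesic boundary and cusps at the punctures. We write $\ell_i$ for the length of $\partial_i$, and $L=\sum\ell_i$.

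The *moduli space* $M(F)$ consists of hyperbolic metrics with a point $\xi_i$ on each $\partial_i$, up to diffeomorphisms preserving orientation and labels. The torus $(S^1)^r=(\mathbb R/\mathbb Z)^r$ acts by moving $\xi_i$ a distance $t_i\ell_i$. A *homothety action* is a continuous action of $\mathbb R_+$ on $M(F)$ that commutes with the torus and satisfies $\ell_i(t\cdot m)=t\,\ell_i(m)$. Penner specifies his action only by its effect on the $\ell_i$, so we treat all such actions. A closing remark constructs one.

Fix points $d_i\in\partial_i$. An *arc family* is an isotopy class of disjoint, pairwise non-parallel arcs with endpoints among the $d_i$, none of them trivial or boundary-parallel. It *quasi-fills* if its complementary regions are discs or once-punctured discs. Let $\mathcal A$ be the space of quasi-filling families with positive weights, and put
$$Arc_\#(F)=\mathcal A/(\mathbb R_+\times PMC).$$
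The torus acts on this space by twisting the arcs around the boundary, as recalled in §5.

**Theorem A.** *For every homothety action there is an $(S^1)^r$-equivariant homeomorphism*
$$Arc_\#(F)\cong M(F)/\mathbb R_+ .$$
*In particular, these spaces are proper homotopy equivalent as $(S^1)^r$-spaces.*

### Previous proofs

The last sentence of Theorem A is the main theorem of [P2] (Theorem 14 in the arXiv version). Penner extends the convex hull construction and the energy flow of [P1] to bordered surfaces. He then identifies two decorated moduli spaces by means of points equidistant from horocycles, and proves properness by an asymptotic analysis.

The shortest later route I know uses the spine of a hyperbolic surface, an idea of Bowditch and Epstein [BE]. For compact bordered surfaces, Ushijima [U] constructed the canonical arc system. Luo [L] proved, using a concave energy related to the dilogarithm, that the associated widths are coordinates; see also Guo and Luo [GL]. Mondello [M] extended the resulting homeomorphism to surfaces with cusps and with marked boundary points. Thus the improvement from a proper homotopy equivalence to a homeomorphism is known in substance. There is also a conformal route through Strebel differentials [S, H].

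### What is new

The proof is new, and so, to my knowledge, is the parametrization of Teichmüller space on which it rests (Theorem B in §4).

The earlier hyperbolic proofs have three parts. They construct a canonical arc system from the metric, solve an inverse problem on each cell, and check that the cells fit together. Here the first part is absent: no spine, convex hull or Delaunay condition appears. The second is the minimization of an elementary convex function. The maps on different cells agree automatically, because that function is defined without choosing a triangulation. Cusps are covered by the same argument. None of the theorems just quoted is used.

Several ideas are borrowed. Minimizing a sum of two length functions comes from Kerckhoff's lines of minima [K]. Luo [L] obtains coordinates as the gradient of a concave function of arc data. Convexity of lengths of closed curves, in other coordinates, is proved in [BBFS]. The induction in Lemma 1 imitates the familiar use of the Ptolemy relation of [P1].

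## 2. Standard facts

Until §5 we ignore the points $d_i$ and $\xi_i$. An *arc* is now an isotopy class of essential simple arcs whose endpoints may slide along $\partial F$. A *system* is a set of distinct arcs with disjoint representatives. It *fills* if its complementary regions are discs or once-punctured discs. A *triangulation* is a maximal system. Let $\mathcal T$ be the Teichmüller space of hyperbolic metrics up to isotopy, with boundary lengths free to vary.

We use the following elementary facts.

**(F1)** A triangulation has $N=6g-6+3r+2s$ arcs. It cuts $F$ into *tiles* of two kinds: hexagons, with three arc sides and three boundary sides, and *cusp tiles*, which are once-punctured discs with one side of each type. There are finitely many triangulations up to $PMC$. A filling system lies in only finitely many triangulations. If it has $N-1$ arcs, it lies in exactly two, since one of its regions is an octagon or a once-punctured quadrilateral and the others are tiles.

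**(F2)** On $X\in\mathcal T$, each arc $e$ has a unique shortest representative, of length $|e|$. It is a geodesic orthogonal to the boundary, and the representatives of a system are disjoint. A right-angled tile is determined by the lengths of its arc sides, and these lengths are arbitrary. Hence, for each triangulation $\tau$, the functions
$$y_e=\log\cosh|e|\qquad(e\in\tau)$$
give a diffeomorphism $\mathcal T\to\mathbb R_+^\tau$. We call it the *chart of $\tau$*.

**(F3)** Given a compact set $K\subset\mathcal T$ and a constant $c$, only finitely many arcs have length at most $c$ somewhere on $K$. This holds for a single surface by discreteness, and the surfaces in $K$ are uniformly bi-Lipschitz to one another.

Apart from these, we need the hexagon cosine law [Bu, §2.4], general position, and invariance of domain.

## 3. The convexity lemma

The universal cover of $X\in\mathcal T$ is a convex region of $\mathbb H^2$ bounded by disjoint geodesics, which we call *lines*. Three lines $P,Q,S$ and their common perpendiculars bound a right-angled hexagon. Put
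$$a=d(P,Q),\qquad b=d(P,S),\qquad c=d(Q,S),$$
and let $A,B,C$ be the hyperbolic cosines of $a,b,c$. The cosine law gives the length $x$ of the side on $Q$:
$$\cosh x=\frac{B+AC}{\sinh a\,\sinh c}=\Bigl(1+\frac B{AC}\Bigr)\coth a\,\coth c.\tag{1}$$
Squaring and subtracting $1$, we get
$$\sinh x=\frac H{\sinh a},\qquad H=\Bigl(1+\frac{A^2+B^2+2ABC}{C^2-1}\Bigr)^{1/2}.\tag{2}$$

Let $P'$ be a fourth line, separated from $P$ by the common perpendicular of $Q$ and $S$. Use primes for the quantities attached to $P',Q,S$. The hexagon of $P,Q,P'$ has a side of length $x+x'$ on $Q$. By (1) and (2),
$$\begin{aligned}\cosh d(P,P')&=\sinh a\,\sinh a'\,\cosh(x+x')-AA'\\&=\frac{AA'+BB'+C(AB'+A'B)}{C^2-1}+HH'.\end{aligned}\tag{3}$$

In the upper half-plane, a cusp tile lifts to a polygon invariant under $z\mapsto z+1$. Its lines are semicircles $P_k=P_0+k$ of some radius $\rho$, and $1+\cosh d(P_0,P_k)=k^2/(2\rho^2)$ for $k\ge1$. So if the arc side of the tile has length $a$, then
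$$\cosh d(P_0,P_k)=k^2A+(k^2-1).\tag{4}$$

Each boundary side of a tile lies between two arc sides. Its length $x$ is therefore given by (1) and (2), with $a$ and $c$ the lengths of those arcs. In a hexagon, $b$ is the length of the third arc. In a cusp tile, $C=A$ and $B=4A+3$. Since $L$ is the sum of these lengths $x$, and every arc belongs to a triangulation, (1) implies
$$\cosh L\ge\coth|e|\quad\text{for every arc }e.\tag{5}$$

**Lemma 1.** *In the chart of any triangulation $\tau$:*

*(a) the function $y_f=\log\cosh|f|$ is convex for every arc $f$;*

*(b) if $f\notin\tau$, then $y_f$ is unbounded on $(0,1]^\tau$;*

*(c) $L$ has positive definite Hessian.*

*Proof.* Log-convex functions are closed under products and positive powers. By Hölder's inequality they are closed under sums. For $e\in\tau$ and $C=\exp y_e$, both $C$ and $1/(C^2-1)$ are log-convex, because $-\log(\exp(2y)-1)$ has positive second derivative.

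(a) For distinct lines $P,P'$, let $n(P,P')$ be the finite number of lifted arcs of $\tau$ that are disjoint from both lines and separate them. We show by induction on $n$ that $\cosh d(P,P')$ is log-convex.

Suppose $n=0$. The lifted tiles are glued in the pattern of a tree, so $P$ and $P'$ meet a common tile. If it is a hexagon, they are joined by a lifted arc of $\tau$. Otherwise (4) applies. In both cases the function is log-convex.

Suppose $n>0$. Choose a separating lift $\tilde e$ of some $e\in\tau$, with ends on lines $Q$ and $S$. A lift that separates $P$ from $Q$ lies on the $P$-side of $\tilde e$, so it also separates $P$ from $P'$. Since $\tilde e$ itself is not counted in $n(P,Q)$, we have $n(P,Q)<n(P,P')$. The same holds for the pairs $(P,S)$, $(P',Q)$ and $(P',S)$. Thus $A,B,A',B'$ are log-convex. Formulas (2) and (3) build $\cosh d(P,P')$ from these, $C$, $1/(C^2-1)$ and positive constants, using sums, products and square roots. So it is log-convex too.

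(b) By maximality, $f$ crosses some $e\in\tau$. Then (3) gives $\cosh|f|>1/(C^2-1)$, which tends to infinity as $y_e\to0$.

(c) Let $x$ be the length of a boundary side of a tile, and let $e\in\tau$ be either adjacent arc. By (2) with $a=|e|$,
$$\log\sinh x=\log H-\tfrac12\log\bigl(\exp(2y_e)-1\bigr).$$
The first term is convex, as in (a). The second is a function of $y_e$ with positive second derivative. The function $u\mapsto\operatorname{arsinh}(\exp u)$ is convex with positive derivative. Hence $x$ is convex, and its Hessian is positive on every vector $v$ with $v_e\ne0$. Now sum over the boundary sides. ∎

## 4. Minimizing

A *weighted system* is a function $w\ge0$ on the set of arcs whose support is a system, possibly empty. Put
$$y_w=\sum_e w_e\,y_e,\qquad E_w=L+y_w.$$
These are smooth functions on $\mathcal T$.

Let $\mathcal W$ be the set of weighted systems whose support fills, with the $\ell^1$ metric. Let $\mathcal W_\tau$ be the cone of those supported in $\tau$. By (F1), these closed subsets form a locally finite cover of $\mathcal W$, so continuity can be checked cone by cone. The same applies to $\mathcal A$.

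**Lemma 2.** *$E_w$ attains a minimum if and only if the support of $w$ fills.*

*Proof.* Choose a triangulation $\tau\supset\operatorname{supp}w$.

Suppose the support fills. On a sublevel set of $E_w$, both $L$ and the lengths of the arcs of the support are bounded above. Any other arc $f\in\tau$ lies in a disc or once-punctured disc, so it is homotopic to part of the perimeter of that region. Therefore
$$|f|\le L+2\sum_{e\in\operatorname{supp}w}|e|.$$
By (5), all arc lengths are also bounded away from $0$. So the sublevel sets are compact.

Suppose instead that some region is neither a disc nor a once-punctured disc. The dual graph of its tiles then contains a simple cycle, or a simple path joining two cusp tiles. Let $v\in\{0,1\}^\tau$ be the indicator of the arcs crossed by this cycle or path. Then $v\neq0$, $v$ vanishes on $\operatorname{supp}w$, and each hexagon has zero or two sides with $v=1$.

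Start at any point of the chart and move in the direction $v$. In (1), the ratio $B/(AC)$ does not increase for either kind of tile. No factor $\coth$ increases, and at least one decreases strictly. So $L$ decreases strictly while $y_w$ stays constant, and there is no minimum. ∎

Let $w\in\mathcal W_\tau$. In the chart of $\tau$ the function $y_w$ is linear, so the minimum of $E_w$ is unique by Lemma 1(c). Call it $\Phi(w)$. It is the solution of
$$-\nabla L=w.$$
By Lemma 1(c) again, $-\nabla L$ is a diffeomorphism of $\mathbb R_+^\tau$ onto an open set. On $\mathcal W_\tau$, the map $\Phi$ is the restriction of its inverse. In particular $\Phi$ is continuous.

**Theorem B.** *$\Phi:\mathcal W\to\mathcal T$ is a $PMC$-equivariant homeomorphism.*

*Proof.* Equivariance is clear from the definition.

*Step 1: $\Phi$ is injective.* Suppose $\Phi(w)=\Phi(w')=X$, with $w\in\mathcal W_\tau$ and $w'\in\mathcal W_{\tau'}$. Then $X$ is a critical point of
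$$h=E_{w'}-E_w=y_{w'}-y_w.$$
By Lemma 1(a), $h$ is convex in the chart of $\tau$, so $X$ is a global minimum of $h$. Likewise $h$ is concave in the chart of $\tau'$, so $X$ is a global maximum. Hence $h$ is constant.

It follows that $y_{w'}$ is bounded on $(0,1]^\tau$. All the functions $y_f$ are positive, so Lemma 1(b) shows that $w'$ is supported in $\tau$. Now $h$ is a constant linear form in the chart of $\tau$, and so $w=w'$.

*Step 2: $\Phi$ is a closed map.* Suppose $X_n=\Phi(w_n)$ converges to $X$. We show that $(w_n)$ has a convergent subsequence.

Choose triangulations $\tau_n=\{e_n^1,\dots,e_n^N\}$ containing the supports, and write $w_n^j$ for the weight of $e_n^j$. By (F1), after passing to a subsequence we may assume that $e_n^j=\phi_n(e^j)$, where $\phi_n\in PMC$ and $e^j=e_1^j$. We may also assume that each sequence $(e_n^j)_n$ either is constant or has pairwise distinct terms.

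For every $Y\in\mathcal T$, the inequality $E_{w_n}(X_n)\le E_{w_n}(\phi_nY)$ reads
$$L(X_n)+\sum_j w_n^j\,y_{e_n^j}(X_n)\ \le\ L(Y)+\sum_j w_n^j\,y_{e^j}(Y).\tag{6}$$
By (5) there is $\varepsilon>0$ with $y_e(X_n)\ge2\varepsilon$ for all $e$ and $n$. Take $Y$ with all $y_{e^j}(Y)=\varepsilon$. Then (6) shows that the weights are bounded, and hence that its left side is bounded. Pass to a subsequence along which $w_n^j\to w^j$, and put $w=\sum w^je^j$.

If $(e_n^j)_n$ is not constant, then $y_{e_n^j}(X_n)\to\infty$ by (F3), so $w^j=0$. Drop these terms from the left side of (6) and let $n\to\infty$. This gives $E_w(X)\le E_w(Y)$ for every $Y$. By Lemma 2, the support of $w$ fills.

Every $\tau_n$ contains this support, so by (F1) there are only finitely many different $\tau_n$. Thus all the sequences $(e_n^j)_n$ are constant, and $w_n\to w$ in $\mathcal W$.

*Step 3: $\Phi$ is surjective.* Let $\mathcal W'\subset\mathcal W$ be the nonempty open set where the support has at least $N-1$ arcs. By (F1), exactly two cones meet along each filling face of codimension one. So $\mathcal W'$ is an $N$-manifold without boundary.

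The set $Z=\Phi(\mathcal W\setminus\mathcal W')$ is a countable union of smooth submanifolds of codimension at least two. By general position, $\mathcal T\setminus Z$ is connected. Its subset $\Phi(\mathcal W')=\Phi(\mathcal W)\setminus Z$ is open by Step 1 and invariance of domain, and relatively closed by Step 2. Hence $\Phi(\mathcal W')=\mathcal T\setminus Z$, and $\Phi$ is onto. ∎

**Lemma 3.** *For $w\in\mathcal W$, the function $t\mapsto L(\Phi(tw))$ is an increasing homeomorphism of $\mathbb R_+$.*

*Proof.* Let $L_t$ and $z_t$ be the values of $L$ and $y_w$ at $\Phi(tw)$. Then
$$L_t/t+z_t\le L(Y)/t+y_w(Y)\qquad(Y\in\mathcal T),\tag{7}$$
with equality only at $Y=\Phi(tw)$. For $t<t'$, apply (7) at $t$ with $Y=\Phi(t'w)$, and at $t'$ with $Y=\Phi(tw)$. These two points are distinct, so adding gives $(1/t-1/t')(L_{t'}-L_t)>0$. Thus $L_t$ is strictly increasing.

We have $\inf L=0$: take all coordinates equal and large in (1). So (7) gives $L_t\to0$ as $t\to0$. Also $\inf y_w=0$, so (7) gives $z_t\to0$ as $t\to\infty$. Then $L_t\to\infty$ by (5). ∎

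## 5. Proof of Theorem A

It remains to restore the marked points and to divide by $\mathbb R_+$.

**Twisting.** We recall the band description of the torus action ([P2, §6]; see also [KLP]). Let $\pi:\mathcal A\to\mathcal W$ be the map that frees the endpoints and adds the weights of arcs that become isotopic.

Given $u\in\mathcal A$, thicken each arc to a band whose width is its weight. The band ends at $d_i$ form an interval, which has positive width because $u$ quasi-fills. Spread this interval around $\partial_i$ until its two extremities meet at a *cut point*. The result is the band system of $\pi(u)$, together with one cut point on each boundary circle. We recover $u$ by slitting the bands along the leaves through the cut points and gathering the ends at the $d_i$ again.

The twist by $t$ at $\partial_i$ slides the band ends around $\partial_i$ so that the fraction $t$ of their total width passes the cut point. These twists define an action of $\mathbb R^r$ on $\mathcal A$ that commutes with scaling and with $PMC$. Its orbits are the fibres of $\pi$, since sliding the ends is exactly what $\pi$ forgets. The subgroup $\mathbb Z^r$ acts by boundary Dehn twists. So the torus acts on $\mathcal A/\mathbb Z^r$ and on $Arc_\#(F)$.

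**Placing the marked points.** Let $\mathcal B\to\mathcal T$ be the bundle of metrics with one point on each boundary circle, up to isotopy. The torus acts simply transitively on its fibres, and $M(F)=\mathcal B/PMC$.

Let $u\in\mathcal A$ and $X=\Phi(\pi u)$. Fix a lift $\tilde d_i$ of $d_i$, lying on a line $P_i$. Each arc end $\eta$ at $d_i$, of weight $u_\eta$, determines a lifted arc from $\tilde d_i$ to another line $R_\eta$. Let $p_\eta\in P_i$ be the foot of the common perpendicular of $P_i$ and $R_\eta$ in the metric $X$. Since $P_i$ is isometric to $\mathbb R$, we can form the barycentre
$$\frac{\sum_\eta u_\eta\,p_\eta}{\sum_\eta u_\eta}\in P_i .$$
Let $\xi_i$ be its image in $\partial_i$. It does not depend on the lift $\tilde d_i$, and an isotopy of the metric carries it along. We obtain a $PMC$-equivariant map
$$\Psi:\mathcal A\to\mathcal B,\qquad u\mapsto(X,\xi_1,\dots,\xi_r).$$
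On each cone, including its quasi-filling faces, the feet and the weights vary continuously. So $\Psi$ is continuous.

**Equivariance.** Twist by $t\in[0,1]$ at $\partial_i$. The surface $X$ does not change. For the fraction $t$ of the weight at $d_i$, the line $R_\eta$ is replaced by its image under the deck transformation that translates $P_i$ by $\ell_i$. All other lines $R_\eta$ stay the same, because sliding the far end of a lifted arc does not change the line on which it lies. Hence $\xi_i$ moves by exactly $t\ell_i$, and the other $\xi_j$ stay fixed.

Here we take twisting and rotation to have matching senses. For the opposite convention, compose with the mirror image map of $M(F)$, which preserves $L$ and reverses every rotation.

Thus $\Psi$ induces a torus-equivariant map $\mathcal A/\mathbb Z^r\to\mathcal B$ covering the bijection $\Phi$. The torus is transitive on the fibres of the source and simply transitive on those of the target. So this map is a bijection.

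**Continuity of the inverse.** Suppose $\Psi(u_n)$ converges. By Theorem B, $\pi(u_n)$ converges to some $w\in\mathcal W$. Along a subsequence, all $\pi(u_n)$ lie in one cone $\mathcal W_\tau$. Up to boundary Dehn twists, only finitely many arc families lie over the subsystems of $\tau$, because there are finitely many combinatorial positions for the cut points and their slits.

Modulo $\mathbb Z^r$, we may therefore assume that the $u_n$ are bounded weights on a single family. A subsequence converges. Its limit lies over $w$, so it quasi-fills. Hence $\mathcal A/\mathbb Z^r\to\mathcal B$ is a homeomorphism.

**Dividing by $\mathbb R_+$.** Put
$$\mathcal A_1=\{u\in\mathcal A: L(\Phi(\pi u))=1\},\qquad M_1=\{m\in M(F):L(m)=1\}.$$
By Lemma 3, each ray in $\mathcal A$ meets $\mathcal A_1$ exactly once. By strict monotonicity, the intersection point depends continuously on the ray. So $\mathcal A_1\to\mathcal A/\mathbb R_+$ is a homeomorphism. The projection $M_1\to M(F)/\mathbb R_+$ is also a homeomorphism, with inverse induced by $m\mapsto L(m)^{-1}\cdot m$. We obtain torus-equivariant homeomorphisms
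$$Arc_\#(F)\ \cong\ \mathcal A_1/PMC\ \xrightarrow{\ \Psi\ }\ M_1\ \cong\ M(F)/\mathbb R_+ .$$
This proves Theorem A. ∎

**Remark (homothety actions exist).** This is taken as given in [P2] and was not needed above. The space $M(F)$ is a manifold, because an orientation-preserving isometry that fixes a boundary point is trivial. We seek a vector field $V$ with $V\ell_i=\ell_i$ for all $i$, and with $V\ell_\gamma=0$ wherever an interior simple closed geodesic $\gamma$ has length less than $1$.

Such geodesics are disjoint by the collar lemma, so Fenchel–Nielsen coordinates provide $V$ locally. The conditions are affine, so they survive a partition of unity and averaging over the torus. Along a flow line, for bounded time, the $\ell_i$ stay in a compact subset of $\mathbb R_+$ and the systole stays bounded below. By Mumford's compactness criterion, such a piece of flow line stays in a compact subset of $M(F)$. So $V$ is complete, and its flow at time $\log t$ is a homothety action.
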